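\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,titlesec}
\titleformat{\subsubsection}[runin]{\bfseries}{\thesubsubsection}{1em}{}[]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\md}{mindeg}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\title{Attainment of the index of torsors under abelian varieties}
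\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a torsor under an abelian variety. We show that the index of $T$ need not be the degree of a closed point, which settles a problem of Clark. This already happens for products of two genus one curves over $\Q$. Over any number field there are torsors of any given index $n>1$ all of whose closed points have degree as large as we please. Over a local field with residue field $\F_q$, all torsors of period $n$ attain their index if and only if every prime factor of $n$ divides $q-1$.
\end{abstract}

\section*{Introduction}

Let $T$ be a torsor under an abelian variety $A$ over a field $K$. Three integers measure how far $T$ is from having a rational point. The \emph{period} $\per(T)$ is the order of its class in $H^1(K,A)$. The \emph{index} $\ind(T)$ is the greatest common divisor of the degrees of its closed points. Finally, $\md(T)$ is the least of these degrees. One says that the index is \emph{attained} if $\md(T)=\ind(T)$.

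When $A$ is an elliptic curve, every divisor of positive degree on $T$ is equivalent to an effective one, so the index is attained; this was observed by Lang and Tate \cite{LT}. There is no such Riemann--Roch argument for zero-cycles in higher dimension, and Clark \cite[\S 2.3]{Cl1} singled out the following as an important open problem.

\begin{problem*}[Attainment of the index]
Does every torsor under an abelian variety have a closed point whose degree is its index?
\end{problem*}

The answer is known to be positive in two situations over a $p$-adic field. Lang and Tate \cite{LT} treated abelian varieties with good reduction and torsors of period prime to $p$. Gerritzen \cite{Ger} treated abelian varieties uniformized by a split torus. Upper bounds for $\md(T)$ in terms of the period and the dimension were obtained by Clark \cite{Cl1}. The analogous question for linear algebraic groups, due to Totaro \cite{Tot}, was answered negatively by Gordon-Sarney and Suresh \cite{GS}. The degrees of closed points on general varieties over Henselian fields are studied in \cite{CV}.

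In this paper we show that the answer is negative, and we determine exactly for which periods it is positive over a local field. The following statement collects Theorems \ref{thm:local}, \ref{thm:gap} and \ref{thm:surface}.

\begin{theorem*}
\leavevmode
\begin{enumerate}
\item Let $K$ be a non-archimedean local field with residue field $\F_q$. The index of every torsor of period $n$ over $K$ is attained if and only if every prime factor of $n$ divides $q-1$.
\item Let $K$ be a number field. For all $n>1$ and $N>0$ there is a torsor $T$ over $K$ with $\per(T)=\ind(T)=n$ and $\md(T)>N$.
\item There are torsors $T$ under abelian surfaces over $\Q$ with $\per(T)=\ind(T)=2$ and $\md(T)=4$.
\end{enumerate}
\end{theorem*}

\begin{proof}[Sketch of the proof]
For the first two statements we start from a finite Galois group acting by affine maps on $\Lambda\otimes\Q/\Z$, where $\Lambda$ is a lattice. Using a Tate curve and a Weil restriction of scalars, we turn this action into a torsor whose closed points are controlled by the stabilizers. This is a twisted form of Gerritzen's argument. For a suitable $\Lambda$, the torsor is split by a finite extension $L$ of the local field exactly when a prescribed finite \'etale scheme $\Omega$ has index one over $L$. We then construct schemes $\Omega$ of index $n$ for which no extension of small degree does this. The positive half of the first statement comes from the structure of the tame Galois group.

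The third statement needs a different argument. We write down two binary quartic forms which represent no common square class over $\Q_2$, but do represent one over a cubic field. Both properties survive a simultaneous quadratic twist of the two associated genus one curves. When the twisted Jacobians have rank zero, the first property rules out quadratic points on the product, while the second gives a point of degree six.
\end{proof}

The failure is not caused by the lack of a principal polarization, as Corollary \ref{cor:jac} shows:

\begin{proposition*}
The counterexamples in (1) and (2) can be chosen of the form $\Pic^1_C$, for a smooth projective curve $C$.
\end{proposition*}

We end with an explicit example of dimension three which exists over every number field and every $2$-adic field.

\subsection*{Organization of the paper}

In \S\ref{sec:pi} we fix the notation and give a sufficient condition for the index to be attained.

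In \S\ref{sec:affine} we construct torsors from affine actions, and attach a torsor to each finite \'etale scheme.

In \S\ref{sec:finite} we construct the finite \'etale schemes to which this will be applied.

In \S\ref{sec:quartics} we study the two quartic forms and the twists of their Jacobians.

The main theorems are proved in \S\ref{sec:proofs}.

\section{Period and index}\label{sec:pi}

\subsection{Definitions and basic facts}

\subsubsection{} A \emph{torsor} is always a torsor under an abelian variety, and local fields are non-archimedean. We write $K^s$ for a separable closure of $K$, and $G_K=\Gal(K^s|K)$.

\subsubsection{}\label{par:basic} The integers $\ind(X)$ and $\md(X)$ make sense for any nonempty $K$-scheme $X$ of finite type. If there is a morphism $X\to Y$, then $\ind(Y)$ divides $\ind(X)$ and $\md(Y)\leq\md(X)$. The period of a torsor divides its index \cite{LT}, and it is $1$ if and only if the torsor has a rational point.

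\subsubsection{}\label{par:primeto} Let $\Omega$ be a nonempty finite \'etale $K$-scheme, let $L/K$ be a finite extension and let $r$ be a prime. By definition, $r$ does not divide $\ind(\Omega_L)$ if and only if $\Omega(L')\neq\emptyset$ for some extension $L'/L$ of degree prime to $r$.

\subsection{A sufficient condition}

\subsubsection{} A \emph{normal $\ell$-complement} in a profinite group is a closed normal subgroup of order prime to $\ell$ with pro-$\ell$ quotient.

\begin{proposition}\label{prop:positive}
Let $T$ be a torsor over $K$ whose period $n$ is invertible in $K$. Assume that $G_K$ has a normal $\ell$-complement for each prime $\ell\mid n$. Then the index of $T$ is attained.
\end{proposition}

\begin{proof}
Decompose the class of $T$ as $\sum_{\ell\mid n}\eta_\ell$, with $\eta_\ell$ of $\ell$-power order. Fix $\ell$, and let $\ell^a$ be the exact power of $\ell$ dividing $\ind(T)$. Choose a closed point of $T$ whose degree is exactly divisible by $\ell^a$, and let $L$ be its residue field.

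Let $U\subseteq G_K$ be the normal $\ell$-complement, and let $L_\ell\subseteq L$ be the fixed field of $G_LU$. The degree $[L_\ell:K]$ is a power of $\ell$. The degree $[L:L_\ell]$ is prime to $\ell$, because its separable part is $[U:U\cap G_L]$ and $\ell$ is not the characteristic. Hence $[L_\ell:K]=\ell^a$.

The order of the restriction of $\eta_\ell$ to $L_\ell$ is a power of $\ell$ dividing $[L:L_\ell]$, so this restriction vanishes. The compositum of the fields $L_\ell$ therefore splits $T$, and its degree divides $\ind(T)$.
\end{proof}

\section{Torsors from affine actions}\label{sec:affine}

In this section $K$ is a local or global field, $v$ is a non-archimedean place of $K$, and $\pi\in K$ is a uniformizer at $v$. In the local case $K_v=K$. We fix an embedding of $K^s$ into an algebraic closure $\overline{K}_v$.

\subsection{Tate curves and Weil restriction}

\subsubsection{}\label{par:tate} Let $E/K_v$ be an elliptic curve with split multiplicative reduction and invariant $j$. By Tate's theorem \cite[Chapter V]{Sil}, there is a Galois-equivariant isomorphism $E(\overline K_v)\cong\overline K_v^\times/t^\Z$, where $t=t(j)=j^{-1}+744j^{-2}+\cdots$ is a power series in $j^{-1}$ with integer coefficients. The formula $x\mapsto v(x)/v(t)$ defines a Galois-invariant homomorphism
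\[ \tau_E\colon E(\overline K_v)\to\Q/\Z . \]
A point of $E(K_v)$ lies in its kernel if and only if it has nonsingular reduction on a minimal Weierstrass model.

\begin{definition}
A \emph{marking of level $m$} is a triple $(B,b,\tau)$, where $B$ is an abelian variety over $K$, the point $b\in B(K)$ satisfies $mb=0$, and $\tau\colon B(\overline K_v)\to\Q/\Z$ is a $G_{K_v}$-invariant homomorphism with $\tau(b)=1/m$.
\end{definition}

\subsubsection{} Over a number field, $B$ cannot be an elliptic curve when $m$ is large. A restriction of scalars gets around this.

\begin{lemma}\label{lem:marking}
There are markings of every level $m$.
\end{lemma}

\begin{proof}
Let $j=\pi^{-ms}$, with $s$ a large integer. The elliptic curve
\[ E\colon\quad y^2+xy=x^3-\frac{36x+1}{j-1728} \]
over $K$ has invariant $j$. It reduces to $y^2+xy=x^3$, so it has split multiplicative reduction at $v$.

Its Tate parameter $t$ is an $m$-th power in $K_v$. In characteristic zero this holds because $t=\pi^{ms}(1+O(\pi^{ms}))$ and $s$ is large. In characteristic $p$, write $m=p^am'$ with $p\nmid m'$. Then $t=t(\pi^{-m's})^{p^a}$, and $t(\pi^{-m's})=\pi^{m's}(1+O(\pi))$ is an $m'$-th power.

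An $m$-th root of $t$ gives a point $P\in E(K_v)$ with $mP=0$ and $\tau_E(P)=1/m$. Being a torsion point, $P$ is defined over a finite extension $K'\subseteq K_v$ of $K$. This extension is separable, since $K_v/K$ is. Thus the Weil restriction $B=\Res_{K'/K}E_{K'}$ is an abelian variety \cite[\S 7.6]{BLR}, and $P$ corresponds to a point $b\in B(K)=E(K')$. The inclusion $K'\subseteq K_v$ gives a projection $B_{K_v}\to E_{K_v}$ which sends $b$ to $P$. We let $\tau$ be its composite with $\tau_E$.
\end{proof}

\subsection{The twisting construction}

\subsubsection{} Let $F/K$ be a finite Galois extension with group $G$, and let $\Lambda$ be a $G$-lattice of rank $\rho$. We set
\[ \Lambda_\infty=\Lambda\otimes\Q/\Z,\qquad \Lambda_m=\Lambda\otimes\tfrac1m\Z/\Z\subseteq\Lambda_\infty . \]
A $1$-cocycle $z\colon G\to\Lambda_\infty$ is the same thing as an affine action $g\ast x=gx+z(g)$ of $G$ on $\Lambda_\infty$. Its class vanishes on a subgroup $H$ exactly when $H$ has a fixed point. For a finite extension $L/K_v$, we denote by $H_L$ the image of $G_L$ in $G$.

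\begin{lemma}\label{lem:twist}
Assume that $z$ takes values in $\Lambda_m$, and let $(B,b,\tau)$ be a marking of level $m$. There is a torsor $T$ over $K$, of dimension $\rho\dim B$, with the following properties.
\begin{enumerate}
\item If a subgroup $H\subseteq G$ fixes a point of $\Lambda_m$ for the affine action, then $T(F^H)\neq\emptyset$.
\item For every finite extension $L/K_v$, the order of the class of $z$ in $H^1(H_L,\Lambda_\infty)$ divides $\per(T_L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the twist of $B^\rho$ by the action of $G$ on $\Lambda$, so that $A(K^s)=\Lambda\otimes B(K^s)$ with the diagonal Galois action. Since $b$ is rational, the map
\[ \iota\colon\Lambda_m\to A(K^s),\qquad \lambda\otimes\tfrac1m\mapsto\lambda\otimes b, \]
is $G_K$-equivariant. Let $T$ be the torsor under $A$ defined by the cocycle $\iota\circ z$.

Under the hypothesis of (1), $z|_H$ is a coboundary with coefficients in $\Lambda_m$. Hence $T$ is trivial over $F^H$.

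For (2), the map $\mathrm{id}\otimes\tau\colon A(L^s)\to\Lambda_\infty$ is $G_L$-equivariant, and its composite with $\iota$ is the inclusion $\Lambda_m\subseteq\Lambda_\infty$. It therefore sends the class of $T_L$ to the inflation of the class of $z|_{H_L}$. We conclude because the inflation $H^1(H_L,\Lambda_\infty)\to H^1(G_L,\Lambda_\infty)$ is injective.
\end{proof}

\subsection{The torsor attached to a finite scheme}

\subsubsection{} We now choose the lattice, by applying a dimension shift to the usual augmentation sequence of a Galois set.

\begin{proposition}\label{prop:realize}
Let $\Omega$ be a nonempty finite \'etale $K$-scheme. There are a torsor $T$ over $K$ of dimension at least $2$ and a morphism $\Omega\to T$ such that
\[ \per(T_L)=\ind(T_L)=\ind(\Omega_L) \]
for every finite extension $L/K_v$.
\end{proposition}

\begin{proof}
Let $F/K$ be a finite Galois extension splitting $\Omega$, with group $G$, and let $S=\Omega(F)$. Consider exact sequences of $G$-lattices
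\[ 0\to I\to\Z[S]\xrightarrow{\deg}\Z\to0,\qquad 0\to\Lambda\to\Z[G]^k\to I\to0, \]
where $k$ is so large that $\Lambda$ has rank at least $2$.

Let $c\in H^1(G,I)$ be the coboundary of $1\in\Z$. For a subgroup $H$, the order of $c|_H$ is the index of $\deg(\Z[S]^H)$ in $\Z$. This is the greatest common divisor of the lengths of the $H$-orbits in $S$.

The modules $\Z[G]^k$ and $\Lambda\otimes\Q$ are cohomologically trivial. Hence there are isomorphisms
\[ H^1(H,I)\cong H^2(H,\Lambda)\cong H^1(H,\Lambda_\infty), \]
compatible with restriction. Let $z\colon G\to\Lambda_\infty$ be a cocycle corresponding to $c$. If $H$ is the stabilizer of a point of $S$, then $c|_H=0$, so $H$ fixes a point $x_H\in\Lambda_\infty$. Choose $m$ such that $\Lambda_m$ contains the values of $z$ and the finitely many points $x_H$. Lemmas \ref{lem:marking} and \ref{lem:twist} now give a torsor $T$.

By Lemma \ref{lem:twist}(1), $T$ has a point over the residue field of each point of $\Omega$, that is, there is a morphism $\Omega\to T$. For $L/K_v$ finite, the lengths of the $H_L$-orbits in $S$ are the degrees of the points of $\Omega_L$. Lemma \ref{lem:twist}(2) and \S\ref{par:basic} thus give
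\[ \ind(\Omega_L)\mid\per(T_L)\mid\ind(T_L)\mid\ind(\Omega_L). \qedhere \]
\end{proof}

\section{Finite schemes over a local field}\label{sec:finite}

In this section $K$ is a local field with uniformizer $\pi$ and residue field $\F_q$ of characteristic $p$.

\subsection{The wild case}

\subsubsection{}\label{par:units} Let $K'/K$ be a nontrivial unramified extension with residue field $k'$. The decomposition $K'^\times=\pi^\Z\times k'^\times\times(1+\pi\mathcal O_{K'})$ and the map $1+\pi x\mapsto\bar x$ give a continuous $\Gal(K'|K)$-equivariant surjection of $K'^\times$ onto the additive group $k'$. Therefore $\Gal(K'|K)$ acts nontrivially on $K'^\times/K'^{\times p}$ and on $\Hom_{\mathrm{cont}}(K'^\times,\F_p)$. By local class field theory, the latter module is $H^1(K',\F_p)$.

\begin{lemma}\label{lem:wild}
Let $n$ be a multiple of $p$ and let $N>0$. There is a finite \'etale $K$-scheme $\Omega$ of index $n$ such that $p$ divides $\ind(\Omega_L)$ whenever $[L:K]\leq N$.
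\end{lemma}

\begin{proof}
Let $f>N$ be a prime different from $p$, and let $K'/K$ be unramified of degree $f$. By \S\ref{par:units}, some $\chi\in H^1(K',\F_p)$ is not fixed by $\Gal(K'|K)$. Its orbit then has $f$ elements. Let $F_0/K'$ be the cyclic extension of degree $p$ cut out by $\chi$.

Let $F_1/F_0$ be unramified of degree $n/p$, and let $F_2/K$ be unramified of degree $np^a$, where $p^a>N$. The scheme $\Omega=\Spec F_1\sqcup\Spec F_2$ has index $\gcd(nf,np^a)=n$.

Suppose that $[L:K]\leq N$ and $p\nmid\ind(\Omega_L)$. By \S\ref{par:primeto}, an extension $L'/L$ of degree prime to $p$ contains a copy of $F_1$ or of $F_2$. The second case is impossible, as $p^a\nmid[L':K]$. So we may assume that $F_0\subseteq L'$. The degree of $LF_0/LK'$ is $1$ or $p$, and it divides $[L':L]$. Hence $F_0\subseteq LK'$, which means that $\chi$ belongs to
\[ W=\ker\bigl(H^1(K',\F_p)\to H^1(LK',\F_p)\bigr). \]

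Since $f$ is a prime larger than $[L:K]$, restriction identifies $\Gal(LK'|L)$ with $\Gal(K'|K)$, and $[LK':K']=[L:K]$. Thus $W$ is stable under $\Gal(K'|K)$, and $|W|\geq f>N$. On the other hand, $|W|$ is the degree of an abelian subextension of $LK'/K'$, so $|W|\leq N$. This is a contradiction.
\end{proof}

\subsection{The tame case}

\begin{lemma}\label{lem:tame}
Assume that $n$ has a prime factor $\ell\neq p$ which does not divide $q-1$. There is a finite \'etale $K$-scheme $\Omega$ of index $n$ such that $\ind(\Omega_L)>1$ whenever $[L:K]=n$.
\end{lemma}

\begin{proof}
The extension $K'=K(\mu_\ell)$ is unramified, of degree $f$ dividing $\ell-1$. Choose a unit $u$ of $K'$ whose residue is not an $\ell$-th power. Let $F_1$ be a separable, totally ramified extension of $K'(\sqrt[\ell]{\pi u})$ of degree $n/\ell$. Let $F_2$ be a separable, totally ramified extension of $K$ of degree $n\ell$. The scheme $\Omega=\Spec F_1\sqcup\Spec F_2$ has index $\gcd(nf,n\ell)=n$.

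Suppose that $[L:K]=n$ and $\ind(\Omega_L)=1$. For each prime $r$, an extension $L_r/L$ of degree prime to $r$ contains a copy of $F_1$ or of $F_2$. Both fields have ramification index divisible by $n$ over $K$. Letting $r$ vary, we find that $n$ divides the ramification index of $L/K$. So $L/K$ is totally ramified, and its residue field is $\F_q$.

As $\ell\nmid p(q-1)$, every unit of $L$ is an $\ell$-th power. The valuation of $\pi$ in $L$ is $n$, so $\pi$ is an $\ell$-th power in $L$ too.

The field $L_\ell$ cannot contain $F_2$, because $n\ell\nmid[L_\ell:K]$. Hence it contains $F_1$, and $u$ is an $\ell$-th power in $L_\ell$. But the residue degree of $L_\ell/K'$ is prime to $\ell$. So the residue of $u$ is already an $\ell$-th power in the residue field of $K'$, against our choice.
\end{proof}

\section{Two quartic forms}\label{sec:quartics}

\subsection{Their values}

\subsubsection{} Consider the forms
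\begin{align*}
f_1(x,y)&=3x^4-2x^3y-x^2y^2+y^4,\\
f_2(x,y)&=-x^4+4x^3y-2x^2y^2-2y^4 .
\end{align*}

\begin{lemma}\label{lem:values}
\leavevmode
\begin{enumerate}
\item For all nonzero $a_1,a_2\in\Q_2^2$, the product $f_1(a_1)f_2(a_2)$ is nonzero and is not a square in $\Q_2$.
\item If $\theta^3=\theta+1$, then $f_1(\theta,1)=(\theta+1)^2f_2(\theta,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) it suffices to consider primitive pairs $(x,y)\in\Z_2^2$. For these we have the following congruences.
\[
\begin{array}{c|c|c}
 & f_1(x,y) & f_2(x,y)\\ \hline
x\text{ odd},\ y\text{ even} & 3\bmod 8 & 7\bmod 8\\
x\text{ odd},\ y\text{ odd} & 1\bmod 4 & 7\bmod 8\\
x\text{ even},\ y\text{ odd} & 1\bmod 4 & 2\bmod 4
\end{array}
\]
For the first entry, note that $f_1(x,2k)\equiv3-4k-4k^2\equiv3\pmod 8$. Thus each value of $f_1$ is a unit not congruent to $7$ modulo $8$. Each value of $f_2$ either is congruent to $7$ modulo $8$ or has valuation one. This proves (1).

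Statement (2) follows from the identity
\[ f_1(x,1)-(x+1)^2f_2(x,1)=(x^3-x-1)(x^3-2x^2-x-3). \qedhere \]
\end{proof}

\subsection{Quadratic twists}

\subsubsection{} For a nonzero integer $d$, let $C_i^d\subseteq\mathbb P(1,1,2)$ be the curve $dz^2=f_i(x,y)$ over $\Q$. The quotient of $C_1^d\times C_2^d$ by the simultaneous change of sign of the two coordinates $z$ is a Kummer surface which does not depend on $d$. We may therefore vary $d$ in order to control Mordell--Weil groups. This device is familiar from the work of Skorobogatov and Swinnerton-Dyer \cite{SSD}.

\subsubsection{} By classical invariant theory \cite{AKM}, the Jacobians of $C_1^1$ and $C_2^1$ are
\[ E_1\colon Y^2=X^3-X^2-12X+16,\qquad E_2\colon Y^2=X^3-2X^2-8X-16, \]
and the Jacobian of $C_i^d$ is the quadratic twist $E_i^d$. Neither cubic has a root modulo $3$, so $E_i^d(\Q)[2]=0$ for all $d$. The discriminants of the cubics, which are also those of $f_1$ and $f_2$, are $2^4\cdot229$ and $-2^9\cdot19$. Hence the conductors of $E_1$ and $E_2$ are $229$ and $19$ respectively, up to powers of $2$.

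\subsubsection{}\label{par:known} Let $E/\Q$ be an elliptic curve with conductor $N_E$ and root number $w(E)$. Let $r(E)$ be the corank of its $2^\infty$-Selmer group, which is an upper bound for the rank of $E(\Q)$. We need three known results.
\begin{itemize}
\item If $d$ is a fundamental discriminant prime to $N_E$, with quadratic character $\chi_d$, then $w(E^d)=\chi_d(-N_E)\,w(E)$. This is the classical twisting formula.
\item One has $(-1)^{r(E)}=w(E)$. This is due to Monsky; see \cite[Theorem 1.4]{DD}.
\item If $E(\Q)[2]=0$, the nonzero integers $d$ with $r(E^d)\geq2$ have natural density zero. This is a theorem of Smith \cite[Theorem 1.2]{Sm}.
\end{itemize}

\begin{lemma}\label{lem:rank}
For a set of squarefree integers $d$ of positive density, both $E_1^d(\Q)$ and $E_2^d(\Q)$ are finite of odd order.
\end{lemma}

\begin{proof}
Consider the positive squarefree integers $d\equiv1\pmod8$ such that
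\[ \Bigl(\frac d{229}\Bigr)=w(E_1),\qquad\Bigl(\frac d{19}\Bigr)=w(E_2). \]
They form a set of positive density. For such $d$ we have $\chi_d(-1)=\chi_d(2)=1$, hence $w(E_1^d)=w(E_2^d)=1$. By \S\ref{par:known}, both $r(E_1^d)$ and $r(E_2^d)$ are even, and both vanish outside a set of density zero. The groups $E_i^d(\Q)$ are then finite, and they have no point of order two.
\end{proof}

\section{Proof of the theorems}\label{sec:proofs}

\subsection{Local and global fields}

\begin{theorem}\label{thm:local}
Let $K$ be a local field with residue field $\F_q$, and let $n>1$. The following are equivalent.
\begin{enumerate}
\item The index of every torsor of period $n$ over $K$ is attained.
\item Every prime factor of $n$ divides $q-1$.
\end{enumerate}
When they fail, there is a counterexample of period and index $n$.
\end{theorem}

\begin{theorem}\label{thm:gap}
Let $K$ be a local or global field with a non-archimedean place $v$ whose residue characteristic divides $n$. For every $N>0$ there is a torsor $T$ over $K$ such that
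\[ \per(T)=\ind(T)=n,\qquad\md(T)>N . \]
In particular, this applies to every number field and every $n>1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Assume (2), and let $\ell$ be a prime factor of $n$. Then $\ell$ is not the residue characteristic $p$. The wild inertia subgroup of $G_K$ is a pro-$p$ group. The quotient by it is $\bigl(\prod_{r\neq p}\Z_r\bigr)\rtimes\widehat\Z$, where Frobenius acts by multiplication by $q$. Since $q\equiv1\pmod\ell$, the action of $\widehat\Z$ on $\Z_\ell$ factors through the quotient $\Z_\ell$. Thus $G_K$ surjects onto $\Z_\ell\rtimes\Z_\ell$, and the kernel is a normal $\ell$-complement. Proposition \ref{prop:positive} gives (1).

If (2) fails, then either Lemma \ref{lem:wild} with $N=n$ or Lemma \ref{lem:tame} applies. We get a scheme $\Omega$ of index $n$ with $\ind(\Omega_L)>1$ for all $L/K$ of degree $n$. The torsor attached to $\Omega$ by Proposition \ref{prop:realize} has period and index $n$, and it is not split by any such $L$.
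\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Let $\Spec F_1\sqcup\Spec F_2$ be the $K_v$-scheme constructed in Lemma \ref{lem:wild}. By Krasner's lemma, there are finite separable extensions $M_i/K$ with $M_i\otimes_KK_v\cong F_i$. Let $\Omega=\Spec M_1\sqcup\Spec M_2$, and let $T$ be given by Proposition \ref{prop:realize}. Then
\[ n=\per(T_{K_v})\mid\per(T)\mid\ind(T)\mid\ind(\Omega)=n . \]
If $T$ had a closed point of degree at most $N$, it would have a point over an extension $L/K_v$ of degree at most $N$. This is impossible, since $\per(T_L)=\ind(\Omega_L)>1$.
\end{proof}

\begin{corollary}\label{cor:jac}
The counterexamples in Theorems \ref{thm:local} and \ref{thm:gap} can be chosen of the form $\Pic^1_C$, where $C$ is a smooth, projective, geometrically connected curve over $K$.
\end{corollary}

\begin{proof}
In both proofs $T$ has dimension at least $2$ and receives a morphism from a finite \'etale scheme $\Omega$ of index $n$. The image of $\Omega$ consists of finitely many separable closed points. By the Bertini theorem of \cite{AK}, it lies on a smooth, geometrically connected complete intersection curve $C\subseteq T$. The universal property of the Albanese torsor gives morphisms
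\[ \Omega\to C\to\Pic^1_C\to T, \]
and the last one is equivariant for a homomorphism of abelian varieties. Therefore
\[ n=\per(T)\mid\per(\Pic^1_C)\mid\ind(\Pic^1_C)\mid\ind(\Omega)=n, \]
and $\md(\Pic^1_C)\geq\md(T)$.
\end{proof}

\subsection{Abelian surfaces}

\subsubsection{} The index is always attained in dimension one, and also when it equals one. So both the dimension and the index are as small as possible in the next statement.

\begin{theorem}\label{thm:surface}
For a set of squarefree integers $d$ of positive density, the product $T=C_1^d\times C_2^d$ of the genus one curves
\[ dz^2=3x^4-2x^3-x^2+1,\qquad dz^2=-x^4+4x^3-2x^2-2 \]
is a torsor over $\Q$ with $\per(T)=\ind(T)=2$ and $\md(T)=4$.
\end{theorem}

\begin{proof}
Let $d$ be as in Lemma \ref{lem:rank}. Setting $x=0$ on both curves gives a point of $T$ over $\Q(\sqrt d,\sqrt{-2})$. By Lemma \ref{lem:values}(2), setting $x=\theta$ on both curves gives a point over $\Q\bigl(\theta,\sqrt{d\,f_2(\theta,1)}\bigr)$. The degrees of these fields divide $4$ and $6$, so $\ind(T)$ divides $2$. By \S\ref{par:basic}, it remains to show that $T(L)=\emptyset$ for every quadratic field $L=\Q(\sqrt\delta)$.

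Let $\sigma$ generate $\Gal(L|\Q)$, and suppose that $P\in C_i^d(L)$. Let $D$ be the class of a fibre of the double cover $(x:y)\colon C_i^d\to\mathbb P^1$. The class of $P+\sigma P-D$ lies in $E_i^d(\Q)$. This group has odd order, so the class equals $2R$ for some $R\in E_i^d(\Q)$. After translating $P$ by $-R$, we may assume that $P+\sigma P$ has class $D$.

Since $h^0(D)=2$, the divisor $P+\sigma P$ is then a fibre of the double cover. In other words, $\sigma P$ is the image of $P$ under $z\mapsto-z$. We can thus write $P=(x:y:z)$ with $x,y\in\Q$ and $z\in\Q\sqrt\delta$. By Lemma \ref{lem:values}(1) we have $f_i(x,y)\neq0$, so $f_i(x,y)\in d\delta\,\Q^{\times2}$.

If $T(L)$ were nonempty, this would apply to both $i=1$ and $i=2$. The product of a value of $f_1$ and a value of $f_2$ would then be a nonzero square in $\Q$, contradicting Lemma \ref{lem:values}(1).
\end{proof}

\subsubsection{} Multiplying $T$ by an abelian variety gives examples over $\Q$ in every dimension $g\geq2$.

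\subsection{Further remarks}

\subsubsection{} In Theorem \ref{thm:gap} the dimension has to grow with $N$, since a torsor of dimension $g$ and period $n$ has a closed point of degree at most $n^{2g}$. We do not know whether the index is always attained by surfaces over local fields. Nor do we know whether it is attained by torsors over number fields which have points everywhere locally. Dimension three, at least, suffices over every number field.

\begin{example}
Let $K$ be a number field or a $2$-adic field. Let $v$ be a place above $2$, with uniformizer $\pi\in K$. We construct a torsor $T$ of dimension three with $\per(T)=\ind(T)=2$ and $\md(T)=4$, by means of Lemma \ref{lem:twist}.

\emph{The Galois extension.} Let $M/K$ be a cyclic cubic extension in which $v$ is inert; in the global case it exists by the Grunwald--Wang theorem. Let $\sigma$ generate its Galois group. By \S\ref{par:units} and approximation, there is $a\in M^\times$ such that $a\,\sigma(a)$ is not a square in $M_v$. The product of the three conjugates of $a\,\sigma(a)$ is a square. Their square roots therefore generate a Galois extension $F/K$ with group $G\cong A_4$, whose decomposition group at $v$ is all of $G$.

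\emph{The marking.} The curve $E\colon y^2+xy-\pi y=x^3-\pi x^2$ has split multiplicative reduction at $v$. The point $P=(0,0)$ has order $4$, and $2P=(\pi,0)$ reduces to the node. By \S\ref{par:tate}, $\tau_E(P)=\pm1/4$. So $(E,\pm P,\tau_E)$ is a marking of level $4$ for one choice of sign.

\emph{The affine action.} We use the crystallographic group $I2_13$. Let $\Lambda=\Z^3+\Z(\frac12,\frac12,\frac12)$, and consider the maps
\[ s(x,y,z)=(z,x,y),\qquad r_1(x,y,z)=(x,-y,\tfrac12-z) \]
of $\Q^3/\Lambda$. The conjugates of the involution $r_1$ under $s$ are
\[ r_2(x,y,z)=(\tfrac12-x,y,-z),\qquad r_3(x,y,z)=(-x,\tfrac12-y,z). \]
We have $r_1r_2=r_3$ modulo $\Lambda$, so these maps define an affine action of $A_4$. Its cocycle takes values in $\Lambda_4$.

Let $T$ be the resulting torsor. The points $(0,0,0)$ and $(0,0,\frac14)$ of $\Lambda_4$ are fixed by $s$ and $r_1$ respectively. Hence $T$ has points over extensions of degrees $4$ and $6$.

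A point fixed by $r_1$ satisfies $2z\in\frac12+\Z$, while a point fixed by $r_2$ satisfies $2z\in\Z$. So $G$ has no fixed point. Since $A_4$ has no subgroup of index two, $H_L=G$ for every $L/K_v$ of degree at most $2$. By Lemma \ref{lem:twist}(2), no such $L$ splits $T$. Thus $T$ has no closed point of degree at most $2$, and the claim follows.
\end{example}

\end{document}
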